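\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{cl}{Claim}

\title[Pseudo-effectivity and weak positivity]{Pseudo-effectivity and weak positivity of vector bundles on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a vector bundle on a smooth complex rational surface that is pseudo-effective but not weakly positive. Thus Viehweg's two definitions of weak positivity already differ in dimension two, the lowest possible. We deduce that such bundles exist in every birational class of dimension at least two.
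\end{abstract}
\maketitle

\section{Introduction}

Weak positivity is the semi-positivity condition used in Viehweg's work on Iitaka's conjecture and on moduli spaces \cite{Vie82, Vie83II, Vie95}.
It asks that high symmetric powers of a vector bundle, twisted by a proportionally small ample divisor, be generated by global sections over a dense open set.
The condition comes in two versions.
In \cite{Vie82}, one open set must work for all twists, whereas in \cite{Vie83II} the open set may shrink as the twist gets smaller.
The first version is now called weak positivity and the second pseudo-effectivity (see Definition~\ref{defn:wp}).
Both are in current use; see \cite{Lan26} for the first and \cite{HIM22, MZ26} for the second.

The first version implies the second, and we are concerned with the converse.
\begin{prob} \label{prob:main}
Is every pseudo-effective vector bundle on a smooth projective variety weakly positive?
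\end{prob}
In the language of \cite{BKKMSU15} (see also \cite{FR23}), a counterexample is a vector bundle whose diminished base locus is a Zariski dense proper subset.
There is none on a curve, where both conditions are equivalent to nefness.
There is none of rank one on a surface either: a pseudo-effective line bundle is weakly positive outside the finitely many curves in the negative part of its Zariski decomposition (cf.~\cite[Theorem~2.3.19]{Laz04}).
The closest earlier result is due to Lesieutre~\cite{Les14}. Answering a question raised in \cite{ELMNP06}, he found a pseudo-effective $\mathbb R$-divisor on a threefold whose diminished base locus is Zariski dense.
The class of his divisor is irrational, so it does not give a line bundle.
For the next weaker condition, Ejiri, Fujino, and Iwai~\cite{EFI23} showed that an almost nef vector bundle need not be pseudo-effective.

Our main theorem answers Problem~\ref{prob:main} negatively in the smallest possible dimension.
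It shows that the finiteness provided by the Zariski decomposition has no analogue in higher rank.

\begin{thm} \label{thm:surface}
There exist a smooth projective rational surface $S$ over $\mathbb C$, a vector bundle $\mathcal E$ of rank $10$ on $S$, and infinitely many distinct curves $C_k\subset S$ such that:
\begin{itemize}
\item $\mathcal E$ is pseudo-effective;
\item for every ample divisor $A$ and every $k$, there is an $\alpha\in\mathbb Z_{>0}$ such that, for all $\beta\in\mathbb Z_{>0}$, the bundle $S^{\alpha\beta}(\mathcal E)(\beta A)$ is globally generated at no point of $C_k$.
\end{itemize}
In particular, $\mathcal E$ is not weakly positive.
\end{thm}

The second theorem gives two consequences in higher dimension.

\begin{thm} \label{thm:higher}
\leavevmode
\begin{enumerate}[$(1)$]
\item Every complex projective variety of dimension at least two is birational to a smooth projective variety carrying a pseudo-effective vector bundle that is not weakly positive.
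\item For the bundle $\mathcal E$ constructed in the proof of Theorem~\ref{thm:surface}, the line bundle $\mathcal O_{\mathbb P(\mathcal E)}(1)$ is big and its diminished base locus is not Zariski closed.
\end{enumerate}
\end{thm}

The proofs are self-contained, but several of the techniques have appeared before.
As in \cite{Les14}, we iterate a Cremona transformation to obtain an irrational class with infinitely many base components.
Our transformation belongs to the classical Cremona action on point sets \cite{DO88}, and is of the kind studied in \cite{BK08}.
We then combine two copies of this class so that integral conditions single out an irrational ratio of degrees, in the spirit of Cutkosky's example~\cite{Cut86}.
These conditions are stored as filtrations on a vector bundle, much as in \cite{GHPS12}.
Finally, as in \cite[\S 4]{EFI23}, an expansion along a negative curve shows that sections of symmetric powers vanish in a quotient.

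\section{Definitions}

We work over $\mathbb C$.
For a vector bundle $\mathcal E$, we write $\mathbb P(\mathcal E)$ for the bundle of its one-dimensional quotients.
Up to a scalar, the value at a point $p$ of a section of $S^m(\mathcal E)(D)$ is a form of degree $m$ on the fiber $\mathbb P(\mathcal E|_p)$.

\begin{defn}
A vector bundle $\mathcal E$ on a variety $X$ is \textit{globally generated at} $p\in X$ if $H^0(X,\mathcal E)\to\mathcal E|_p$ is surjective.
This is an open condition on $p$.
If it holds at all points of an open set $U$ (resp.~at some point), then $\mathcal E$ is called \textit{globally generated over $U$} (resp.~\textit{generically globally generated}).
\end{defn}

\begin{defn}[\textup{\cite{Vie82, Vie83II}}] \label{defn:wp}
Fix an ample divisor $A$ on a smooth projective variety $X$, and let $\mathcal E$ be a vector bundle on $X$.
\begin{enumerate}[$(1)$]
\item $\mathcal E$ is \textit{weakly positive} if there is a dense open set $U\subset X$ such that each $\alpha\in\mathbb Z_{>0}$ admits a $\beta\in\mathbb Z_{>0}$ for which $S^{\alpha\beta}(\mathcal E)(\beta A)$ is globally generated over $U$.
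\item $\mathcal E$ is \textit{pseudo-effective} if each $\alpha\in\mathbb Z_{>0}$ admits a $\beta\in\mathbb Z_{>0}$ for which $S^{\alpha\beta}(\mathcal E)(\beta A)$ is generically globally generated.
\end{enumerate}
\end{defn}

Neither condition depends on $A$ (\cite[Lemma~2.14]{Vie95}).

\begin{defn}[\textup{\cite{ELMNP06}}]
The \textit{diminished base locus} of a line bundle $L$ on a smooth projective variety is
$$
\mathbf B_-(L):=\bigcup_{\varepsilon\in\mathbb Q_{>0}}\mathbf B(L+\varepsilon A),
$$
where $A$ is any ample divisor and $\mathbf B$ denotes the stable base locus.
\end{defn}

\section{Proof of Theorem~\ref{thm:surface}}

We will verify pseudo-effectivity by the following standard criterion.

\begin{lem} \label{lem:criterion}
Let $\mathcal E$ be a vector bundle and $A$ a very ample divisor on a smooth projective variety $X$.
Assume that for every $\varepsilon>0$ there are integers $m>0$ and $0\le r\le\varepsilon m$ and a point $p\in X$ such that the global sections of $S^m(\mathcal E)(rA)$ have no common zero on $\mathbb P(\mathcal E|_p)$.
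Then $\mathcal E$ is pseudo-effective.
\end{lem}
\begin{proof}
Given $\alpha$, take $m,r,p$ for $\varepsilon=1/(2\alpha)$.
The symmetric algebra of $\mathcal E|_p$ is a finite module over the subalgebra generated by the values of the sections of $S^m(\mathcal E)(rA)$.
Choose finitely many homogeneous module generators, of degrees $d_i$, and choose $c>0$ such that all $S^{d_i}(\mathcal E)(cA)$ are globally generated.
Put $\beta:=2c$.
Then $S^{\alpha\beta}(\mathcal E|_p)$ is spanned by values of sections of the bundles $S^{\alpha\beta}(\mathcal E)((c+nr)A)$ with $0\le nm\le\alpha\beta$.
Since $c+nr\le c+\beta/2=\beta$, the bundle $S^{\alpha\beta}(\mathcal E)(\beta A)$ is globally generated at $p$.
\end{proof}

The proof of the theorem has five steps. The first two concern only polynomials.

\medskip
\noindent\underline{Step 1. Linear systems on $\mathbb P^4$}.
Set
$$
\lambda:=\frac{3+\sqrt5}{2},\qquad \tau:=-\frac1\lambda .
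$$
Then $\lambda+\lambda^{-1}=3$ and $-1<\tau<0$.
For $t\in\mathbb C$, let $N_t$ be the $5\times5$ matrix whose diagonal entries are $t$ and whose other entries are $1$.
From $\tau+\tau^{-1}+3=0$ we get $N_\tau N_{1/\tau}=5I$.
We use two systems of homogeneous coordinates on $\mathbb P^4$, namely $z=(z_1,\dots,z_5)$ and $w:=N_\tau z$.
Points are always written in the coordinates $z$.
Let $e_i$ and $q_i$ be the coordinate points for $z$ and for $w$, respectively. Thus $q_i$ is the $i$-th column of $N_{1/\tau}$.

For a non-zero form $P$ of degree $d$, let $\deg_{z_i}P$ (resp.~$\deg_{w_i}P$) be its degree in $z_i$ (resp.~$w_i$) when it is written in the coordinates $z$ (resp.~$w$). Then
$$
\operatorname{mult}_{e_i}P=d-\deg_{z_i}P,\qquad \operatorname{mult}_{q_i}P=d-\deg_{w_i}P .
$$
For integers $d,x,y$, let $R(d,x,y)$ be the vector space of forms of degree $d$ with
$$
\deg_{w_i}P\le x\quad\text{and}\quad\deg_{z_i}P\le y\qquad(1\le i\le5).
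$$
It is zero unless $d,x,y\ge0$.

Put $\Omega_z:=\{z_1\cdots z_5\ne0\}$ and $\Omega_w:=\{w_1\cdots w_5\ne0\}$, and consider the isomorphism
$$
h:\Omega_w\to\Omega_z,\qquad h(z):=(w_1^{-1}:\dots:w_5^{-1}).
$$
We have $e_i\in\Omega_w$ and $h(e_i)=q_i$.
For $y\ge0$, the formula
$$
\Psi(P):=(w_1\cdots w_5)^y\,P(w_1^{-1},\dots,w_5^{-1})
$$
gives a bijection from the forms of degree $d$ with all $\deg_{z_i}\le y$ to the forms of degree $5y-d$ with all $\deg_{w_i}\le y$.
It satisfies
\begin{align} \label{eq:mult}
\operatorname{mult}_{e_i}\Psi(P)=\operatorname{mult}_{q_i}P .
\end{align}
Hence it restricts to an isomorphism
\begin{align} \label{eq:Psi}
\Psi:R(d,x,y)\xrightarrow{\ \sim\ }R\big(T(d,x,y)\big),
\end{align}
where $T$ is the linear map
$$
T(d,x,y):=(5y-d,\ y,\ 5y-2d+x).
$$
The map $T$ preserves the plane $d=x+y$, on which it acts by $(x,y)\mapsto(y,3y-x)$.

\begin{lem} \label{lem:movable}
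There are positive integers $x,y$, with $x/y$ arbitrarily close to $\lambda$, such that $R(x+y,x,y)$ is non-zero and its members have no common factor.
\end{lem}
\begin{proof}
Call $(x,y)$ \textit{good} if $R(x+y,x,y)$ is non-zero, its members have no common factor, and each of the ten degree bounds defining it is attained by some member.

The space $R(2,1,1)$ consists of the quadrics through the points $e_i$ and $q_i$, so it has dimension at least $5$.
A common factor would therefore be a linear form $l$, and the space would contain all quadrics divisible by $l$.
Then $l^2$ would vanish at every $e_i$, which is impossible.
The space is invariant under the symmetric group, which permutes the $z_i$ and the $w_i$ simultaneously.
So every $z_i$ and every $w_i$ occurs in some member, and $(1,1)$ is good.

Suppose that $(y,3y-x)$ is good. For $0\ne P\in R(x+y,x,y)$, the definition of $\Psi$ and \eqref{eq:mult} give
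\begin{align*}
\deg_{z_i}P=y&\iff w_i\nmid\Psi(P),\\
\deg_{w_i}P=x&\iff\deg_{z_i}\Psi(P)=3y-x,\\
z_i\nmid P&\iff\deg_{w_i}\Psi(P)=y .
\end{align*}
By \eqref{eq:Psi}, all ten bounds are attained and no $z_i$ is a common factor.
Any other irreducible common factor would define a hypersurface in $\Omega_z$, and all $\Psi(P)$ would vanish on its inverse image under $h$.
Hence $(x,y)$ is good.

We obtain the good pairs $(1,1),(2,1),(5,2),(13,5),\dots$.
Their ratios follow the recursion $\rho\mapsto3-\rho^{-1}$, so they increase to $\lambda$.
\end{proof}

\begin{lem} \label{lem:orbit}
Put $\Lambda_0:=\{z_4=z_5=0\}$, and let $\Lambda_{k+1}$ be the closure of $h(\Lambda_k\cap\Omega_w)$.
Then the $\Lambda_k$ are pairwise distinct irreducible surfaces in $\mathbb P^4$.
\end{lem}
\begin{proof}
At a point $(a:a:a:b:b)$ with real $a>0$ and $b\ge0$, we have
$$
w_1=w_2=w_3=(\tau+2)a+2b>0,\qquad w_4=w_5=3a+(\tau+1)b>0 .
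$$
So this point lies in $\Omega_w$, and $h$ sends it to a point of the same type.
By induction, each $\Lambda_k$ is an irreducible surface containing such a point.
Moreover, $\Lambda_{k+1}\cap\Omega_z=h(\Lambda_k\cap\Omega_w)$.
Since $h$ is an isomorphism, $\Lambda_k=\Lambda_l$ with $k<l$ would imply $\Lambda_0=\Lambda_{l-k}$.
But $\Lambda_{l-k}$ meets $\Omega_z$ and $\Lambda_0$ does not.
\end{proof}

\begin{lem} \label{lem:limit}
Let $0\ne P_\nu\in R(d_\nu,x_\nu,y_\nu)$ and $m_\nu>0$ be sequences such that
$$
\lim_{\nu\to\infty}\frac1{m_\nu}(d_\nu,x_\nu,y_\nu)=(x+y,x,y)
$$
for some $x,y\in\mathbb R$. Then $\sqrt5\,(x-y)\le x+y$.
If $\sqrt5\,(x-y)=x+y>0$, then, for each $k$, the form $P_\nu$ vanishes on $\Lambda_k$ for all $\nu\gg0$.
\end{lem}
\begin{proof}
Write $(x,y)=a(\lambda,1)+b(1,\lambda)$.
Then $x+y-\sqrt5\,(x-y)=2(\lambda+1)b$, and the last two entries of $T^k(x+y,x,y)$ are
$$
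a\lambda^{-k}(\lambda,1)+b\lambda^k(1,\lambda).
$$
Applying \eqref{eq:Psi} repeatedly to $P_\nu$, we get non-zero forms $P_\nu^{(k)}\in R\big(T^k(d_\nu,x_\nu,y_\nu)\big)$.
Hence the entries of $T^k(d_\nu,x_\nu,y_\nu)$ are non-negative, and so are those of $T^k(x+y,x,y)$.
Letting $k\to\infty$ gives $b\ge0$, which is the first assertion.

Now assume that $b=0$ and $a>0$, and fix $k$.
Then $T^k(x+y,x,y)=a\lambda^{-k}(\lambda+1,\lambda,1)$ and $\lambda+1>3$.
So for $\nu\gg0$ we have
$$
\deg P_\nu^{(k)}>\sum_{i=1}^3\deg_{z_i}P_\nu^{(k)} .
$$
Every monomial of $P_\nu^{(k)}$ then involves $z_4$ or $z_5$, so $P_\nu^{(k)}$ vanishes on $\Lambda_0$.
In general, if $\Psi(P)$ vanishes on $\Lambda_i$, then $P$ vanishes on $\Lambda_{i+1}$.
Therefore $P_\nu$ vanishes on $\Lambda_k$.
\end{proof}

\medskip
\noindent\underline{Step 2. Twenty weights on $\mathbb P^9$}.
Take a second copy $z'$, $w'=N_\tau z'$ of the variables.
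Let $V$ be the $10$-dimensional space of linear forms in $(z,z')$, so that $\mathbb P(V)=\mathbb P^9$.
Let $\widetilde\Lambda_k\subset\mathbb P^9$ be the cone over $\Lambda_k$ with vertex $\{z=0\}$.
These cones are pairwise distinct irreducible subvarieties of codimension two.

For $1\le j\le20$, we define a basis $\mathfrak B_j$ of $V$ and an integer weight $\omega_j$ on its elements by the following table, in which $1\le i\le5$ and $l\ne i$:
$$
\begin{array}{c|c|lll}
j&\mathfrak B_j&\multicolumn{3}{c}{\omega_j}\\ \hline
i&(z,z')&z_i\mapsto-1,&z_l\mapsto1,&z'_1,\dots,z'_5\mapsto-1\\
5+i&(w,z')&w_i\mapsto-1,&w_l\mapsto1,&z'_1,\dots,z'_5\mapsto1\\
10+i&(z,z')&z'_i\mapsto-5,&z'_l\mapsto5,&z_1,\dots,z_5\mapsto-1\\
15+i&(z,w')&w'_i\mapsto-5,&w'_l\mapsto5,&z_1,\dots,z_5\mapsto1.
\end{array}
$$
We extend $\omega_j$ additively to monomials in $\mathfrak B_j$.
For $0\ne P\in S^m(V)$, let $\omega_j(P)$ be the least weight of a monomial in $\mathfrak B_j$ occurring in $P$, and put $\omega_j(0):=+\infty$.
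If $P\ne0$ is bihomogeneous of bidegree $(d,d')$ in $(z,z')$, then the twenty numbers $\omega_j(P)$ are
\begin{align} \label{eq:weights}
\begin{aligned}
&d-d'-2\deg_{z_i}P,&\qquad&d+d'-2\deg_{w_i}P,\\
&5d'-d-10\deg_{z'_i}P,&&5d'+d-10\deg_{w'_i}P .
\end{aligned}
\end{align}
For integers $m>0$ and $r\ge0$, set
$$
W(m,r):=\{P\in S^m(V)\mid\omega_j(P)\ge-r\text{ for all }j\}.
$$
This vector space contains the bihomogeneous components of each of its members.

\begin{lem} \label{lem:W}
\leavevmode
\begin{enumerate}[$(1)$]
\item For every $\varepsilon>0$, there are $m$ and $r\le\varepsilon m$ such that the common zero locus of $W(m,r)$ in $\mathbb P^9$ has codimension at least two.
\item For every $k$, there is a $\delta_k>0$ such that all members of $W(m,r)$ vanish on $\widetilde\Lambda_k$ whenever $r\le\delta_km$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take $(x,y)$ as in Lemma~\ref{lem:movable} and $n,n'\in\mathbb Z_{>0}$.
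The forms
$$
P_1(z)^nP_2(z')^{n'},\qquad P_1,P_2\in R(x+y,x,y),
$$
have degree $m:=(n+n')(x+y)$ and no common factor.
Put $\theta:=(x-y)/(x+y)$.
By \eqref{eq:weights}, each of their weights is at least
$$
-m\cdot\frac{\max\{|n\theta-n'|,\ |5n'\theta-n|\}}{n+n'} .
$$
As $x/y\to\lambda$, we have $\theta\to1/\sqrt5$.
If also $n'/n\to1/\sqrt5$, then the fraction tends to $0$. This proves (1).

Suppose that (2) fails for some $k$.
Then there are $P_\nu\in W(m_\nu,r_\nu)$ not vanishing identically on $\widetilde\Lambda_k$, with $r_\nu/m_\nu\to0$.
We may assume that $P_\nu$ is bihomogeneous, say of bidegree $(d_\nu,d'_\nu)$.
After replacing $P_\nu$ by a power and passing to a subsequence, we may also assume that $m_\nu\to\infty$ and $(d_\nu,d'_\nu)/m_\nu\to(d,d')$, where $d+d'=1$.
Choose $(\zeta_\nu:\zeta'_\nu)\in\widetilde\Lambda_k$ with $\zeta_\nu\ne0$ and $P_\nu(\zeta_\nu,\zeta'_\nu)\ne0$.
By \eqref{eq:weights},
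\begin{align*}
0\ne P_\nu(z,\zeta'_\nu)&\in R\left(d_\nu,\left\lfloor\frac{d_\nu+d'_\nu+r_\nu}2\right\rfloor,\left\lfloor\frac{d_\nu-d'_\nu+r_\nu}2\right\rfloor\right),\\
0\ne P_\nu(\zeta_\nu,z')&\in R\left(d'_\nu,\left\lfloor\frac{5d'_\nu+d_\nu+r_\nu}{10}\right\rfloor,\left\lfloor\frac{5d'_\nu-d_\nu+r_\nu}{10}\right\rfloor\right).
\end{align*}
Lemma~\ref{lem:limit} applies to both sequences.
The first gives $\sqrt5\,d'\le d$, and the second gives $d/\sqrt5\le d'$.
Hence $\sqrt5\,d'=d>0$, which is the case of equality for the first sequence.
So $P_\nu(z,\zeta'_\nu)$ vanishes on $\Lambda_k$ for $\nu\gg0$.
This contradicts $P_\nu(\zeta_\nu,\zeta'_\nu)\ne0$.
\end{proof}

\medskip
\noindent\underline{Step 3. Construction of $S$ and $\mathcal E$}.
By Lemma~\ref{lem:W}~(1), we can fix a sequence $(m_\nu,r_\nu)$ with $r_\nu/m_\nu\to0$ such that the common zero locus $Z_\nu$ of $W(m_\nu,r_\nu)$ has codimension at least two.
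Let $\Pi\subset\mathbb P^9$ be a very general plane.
Then each $\Pi\cap Z_\nu$ is finite.
Also, $\Pi$ misses $\widetilde\Lambda_k\cap\widetilde\Lambda_l$ for all $k\ne l$, since this set has codimension at least three.
Choose $\xi_k\in\Pi\cap\widetilde\Lambda_k$ for each $k$. These points are pairwise distinct.
Choose $\gamma\in\Pi$ lying on no $Z_\nu$ and on no line joining two of the $\xi_k$.

Let $\kappa_1,\dots,\kappa_7\in V$ be equations of $\Pi$, and let $\mu,\mu'\in V$ cut out $\gamma$ in $\Pi$.
For $t\in\mathbb C$, consider the line
$$
\ell_t:=\Pi\cap\{\mu+t\mu'=0\}.
$$
These are all the lines in $\Pi$ through $\gamma$ except one.
By the choice of $\gamma$, after discarding finitely many indices $k$, the following hold:
\begin{enumerate}[(a)]
\item for each $\nu$, we have $\ell_t\cap Z_\nu=\emptyset$ for all but finitely many $t$;
\item $\xi_k\in\ell_{t_k}$ for pairwise distinct numbers $t_k\in\mathbb C\setminus\{1,\dots,20\}$.
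\end{enumerate}

Let $(u,v)$ be coordinates on $\mathbb A^2\subset\mathbb P^2$, and put
$$
t:=\frac vu,\qquad g:=\prod_{j=1}^{20}(v-ju).
$$
Blow up the origin, and then blow up the twenty points $t=1,\dots,20$ of the exceptional curve.
Let $S$ be the resulting surface. It contains the following curves:
\begin{itemize}
\item the line at infinity $H$, which is a big divisor;
\item the strict transform $B$ of the first exceptional curve, and the other exceptional curves $F_1,\dots,F_{20}$;
\item the strict transforms $G_j$ of $\{v=ju\}$ for $1\le j\le20$, and $G_\infty$ of $\{u=0\}$;
\item the strict transforms $C_k$ of $\{v=t_ku\}$.
\end{itemize}
We regard $S^\circ:=\{ug\ne0\}\subset\mathbb A^2$ as an open subset of $S$. It meets every $C_k$.

Define elements of $V\otimes\mathbb C[u,v]$ by
$$
\sigma_i:=g^5\kappa_i\quad(1\le i\le7),\qquad\sigma_8:=g^5(u\mu+v\mu').
$$
For a prime divisor $D\subset S$ with local ring $\mathcal O_{S,D}$, define an $\mathcal O_{S,D}$-lattice $M_D$ in $V\otimes\mathbb C(S)$ by
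$$
M_D:=
\begin{cases}
\displaystyle\bigoplus_{e\in\mathfrak B_j}\mathcal O_{S,D}\cdot(v-ju)^{-\omega_j(e)}e&\text{if $D=G_j$, $1\le j\le20$},\\[3ex]
\displaystyle V\otimes\mathcal O_{S,D}+\sum_{i=1}^8\mathcal O_{S,D}\cdot u\sigma_i&\text{if $D=H$},\\[3ex]
V\otimes\mathcal O_{S,D}&\text{otherwise}.
\end{cases}
$$
For a non-empty open set $U\subset S$, put $\mathcal E(U):=\bigcap_{D\cap U\ne\emptyset}M_D$.
This defines a coherent reflexive sheaf $\mathcal E$ of rank $10$, which is locally free because $S$ is a smooth surface.
It coincides with $V\otimes\mathcal O_S$ over $S^\circ$.

Since $S^m(\mathcal E)$ is locally free, regularity of its rational sections can be checked along prime divisors.
Along $G_j$ with $1\le j\le 20$, it means that the coefficient of each monomial in $\mathfrak B_j$ of weight $\omega$ has order at least $-\omega$.

\medskip
\noindent\underline{Step 4. Pseudo-effectivity}.
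Polynomials in $u,v$ are regular on $S\setminus H$.
The function $g$ has a simple zero along each of $G_1,\dots,G_{20}$ and a pole of order $20$ along $H$.
All weights in the table are at least $-5$, and $u$ has a simple pole along $H$. Hence
\begin{align} \label{eq:sections}
\begin{gathered}
\sigma_i\in H^0(S,\mathcal E(-H))\subset H^0(S,\mathcal E),\\
g^rW(m,r)\subset H^0\big(S,S^m(\mathcal E)(20rH)\big).
\end{gathered}
\end{align}
By (a), there is a point $p_0\in S^\circ$ such that the line $\ell_{t(p_0)}$ misses every $Z_\nu$.
In $\mathbb P(\mathcal E|_{p_0})=\mathbb P^9$, the sections $\sigma_1,\dots,\sigma_8$ cut out $\ell_{t(p_0)}$, while $g^{r_\nu}W(m_\nu,r_\nu)$ cuts out $Z_\nu$.
So the latter sections and the $\sigma_i^{m_\nu}$ have no common zero there.

Fix a very ample divisor $A_0$ such that $A_0-20H$ is base point free.
For every $\nu$, the sections of $S^{m_\nu}(\mathcal E)(r_\nu A_0)$ then have no common zero on $\mathbb P(\mathcal E|_{p_0})$.
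By Lemma~\ref{lem:criterion}, $\mathcal E$ is pseudo-effective.

\medskip
\noindent\underline{Step 5. Failure of generation along $C_k$}.
Let $m>0$ and $b\ge0$ be integers, and let $s\in H^0(S,S^m(\mathcal E)(bH))$.
The coordinate ring of $S^\circ$ is $\mathbb C[u^{\pm1},t,(t-1)^{-1},\dots,(t-20)^{-1}]$.
So we can write $s$ as a finite sum
$$
s=\sum_{n\in\mathbb Z}u^ns_n(t),
$$
where each $s_n$ is an $S^m(V)$-valued regular function on $\mathbb C\setminus\{1,\dots,20\}$.

\begin{cl} \label{cl:low}
We have $s_n=0$ for $n<0$, and $s_n$ takes values in $W(m,20n)$ for $n\ge0$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:low}]
Fix $j$ and a monomial in $\mathfrak B_j$ of weight $\omega$.
Let $f=\sum_nu^nf_n(t)$ be its coefficient in $s$.
The curve $F_i$ is obtained by blowing up the ideal $(u,t-i)$.
Near a general point of $G_\infty$, the functions $v$ and $t^{-1}$ are coordinates and $u=vt^{-1}$.
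Therefore
\begin{align*}
\operatorname{ord}_Bf&=\min\{n\mid f_n\ne0\},&
\operatorname{ord}_{F_i}f&=\min_n\,(n+\operatorname{ord}_{t=i}f_n),\\
\operatorname{ord}_{G_j}f&=\min_n\,\operatorname{ord}_{t=j}f_n,&
\operatorname{ord}_{G_\infty}f&=\min_n\,(n+\operatorname{ord}_{t=\infty}f_n).
\end{align*}
By the definition of $\mathcal E$, the order along $G_j$ is at least $-\omega$, and the orders along $B$, $F_i$, and $G_\infty$ are non-negative.

Suppose that $f_n\ne0$. Then $n\ge0$.
The order of $f_n$ is at least $-\omega$ at $t=j$, at least $-n$ at the other twenty points of $\{1,\dots,20,\infty\}$, and non-negative elsewhere.
These orders add up to zero, so $\omega\ge-20n$.
\end{proof}

From now on, we use $\xi_k$ also for a vector in $\mathbb C^{10}$ representing it.

\begin{cl} \label{cl:high}
The form $s_n(t_k)$ vanishes at $\xi_k$ for every $n>b$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:high}]
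Choose a vector $\eta$ in the affine cone over $\Pi$ with $\mu(\eta)=1$ and $\mu'(\eta)=0$, and put
$$
\xi(t):=\xi_k-(t-t_k)\,\mu'(\xi_k)\,\eta .
$$
By (b), the forms $\kappa_i$ and $\mu+t\mu'$ vanish at $\xi(t)$.
Thus evaluation at $\xi(t)$ is a linear map $V\otimes\mathbb C(S)\to\mathbb C(S)$ that kills all $\sigma_i$.
Since $t\in\mathcal O_{S,H}$, it sends $M_H$ into $\mathcal O_{S,H}$.
Hence the rational function
$$
\sum_nu^n\cdot s_n(t)\big(\xi(t)\big)
$$
has a pole of order at most $b$ along $H$.
This means that $s_n(t)(\xi(t))=0$ for $n>b$. Now set $t=t_k$.
\end{proof}

\begin{cl} \label{cl:vanish}
Let $c,\alpha,\beta$ be positive integers with $\alpha\ge20c/\delta_k$, and let $p\in C_k\cap S^\circ$.
Then the value at $p$ of every global section of $S^{\alpha\beta}(\mathcal E)(c\beta H)$ vanishes at $\xi_k$.
\end{cl}
\begin{proof}[Proof of Claim~\ref{cl:vanish}]
Put $m:=\alpha\beta$ and $b:=c\beta$.
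If $0\le n\le b$, then $20n\le\delta_km$.
In this case $s_n(t_k)$ vanishes at $\xi_k\in\widetilde\Lambda_k$ by Claim~\ref{cl:low} and Lemma~\ref{lem:W}~(2).
The cases $n<0$ and $n>b$ are covered by Claims~\ref{cl:low} and~\ref{cl:high}.
\end{proof}

Let $A$ be any ample divisor on $S$.
The group $\operatorname{Pic}(S)$ is generated by $H$, $B$, and the $F_i$, and the function $u$ gives $H\sim G_\infty+B+\sum_iF_i$.
So for $c\gg0$, the divisor $cH-A$ is linearly equivalent to an effective divisor disjoint from $S^\circ$.
By Claim~\ref{cl:vanish}, if $\alpha\ge20c/\delta_k$, then for all $\beta$ the sections of $S^{\alpha\beta}(\mathcal E)(\beta A)$ vanish at $\xi_k$ over each point of $C_k\cap S^\circ$.
Since global generation is an open condition, it fails at every point of $C_k$.

Every dense open subset of $S$ meets some $C_k$, so $\mathcal E$ is not weakly positive.
This proves Theorem~\ref{thm:surface}.
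\qed

\begin{rem}
The curves $C_k$ cannot be detected by restricting $\mathcal E$ to them.
Indeed, $C_k$ is disjoint from $G_1,\dots,G_{20}$, and outside these curves $V\otimes\mathcal O_S$ is a subsheaf of $\mathcal E$.
So $\mathcal E|_{C_k}$ is generically globally generated, and hence nef.
\end{rem}

The construction uses both the large rank of $\mathcal E$ and the negative curves on $S$, and it leaves the following question open.

\begin{ques}
Is every pseudo-effective vector bundle of rank two on a smooth complex projective surface weakly positive?
Is every pseudo-effective vector bundle on $\mathbb P^2$ weakly positive?
\end{ques}

\section{Proof of Theorem~\ref{thm:higher}}

We keep the notation of the previous section.

We begin with (1).
Since $S$ is rational, a projective variety of dimension at least two has a dominant rational map to $S$.
Resolving it, we get a smooth projective birational model $X$ with a surjective morphism $f:X\to S$.
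Choose an ample divisor $A_X$ on $X$ such that $A_X-f^*A_0$ is base point free.
If $S^{\alpha\beta}(\mathcal E)(\beta A_0)$ is generically globally generated, then so is $S^{\alpha\beta}(f^*\mathcal E)(\beta A_X)$.
Hence $f^*\mathcal E$ is pseudo-effective.

Suppose that $f^*\mathcal E$ is weakly positive.
Then so is its restriction to a general complete intersection surface of very ample divisors, and such a surface maps onto $S$.
We may therefore assume that $X$ is a surface, so that $f$ is generically finite and $f^*H$ is big.
Choose $c>0$ such that $cf^*H-A_X$ is linearly equivalent to an effective divisor.
Then there is a dense open set $U\subset X$ such that each $\alpha$ admits a $\beta$ for which
$$
f^*\mathcal G,\qquad\text{where }\mathcal G:=S^{\alpha\beta}(\mathcal E)(c\beta H),
$$
is globally generated over $U$.

The sheaf $f_*\mathcal O_X$ is torsion-free, say of rank $N$.
Since $H$ is big, there is an injection $f_*\mathcal O_X\hookrightarrow\mathcal O_S(c'H)^{\oplus N}$ for some $c'>0$.
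It is an isomorphism over a dense open set $U_0\subset S^\circ$.
Let $\varphi_1,\dots,\varphi_N$ be the functions on $f^{-1}(U_0)$ corresponding to the standard basis.
By the projection formula, every global section of $f^*\mathcal G$ can be written over $f^{-1}(U_0)$ as
$$
\sum_{i=1}^N\varphi_i\cdot f^*s^{(i)},\qquad s^{(i)}\in H^0(S,\mathcal G(c'H)).
$$
Hence $\mathcal G(c'H)$, and with it $S^{\alpha\beta}(\mathcal E)((c+c')\beta H)$, is globally generated at every point of $f(U)\cap U_0$.
This set is independent of $\alpha$ and contains a dense open subset of $S$, so it meets some $C_k$.
For $\alpha\ge20(c+c')/\delta_k$, this contradicts Claim~\ref{cl:vanish}.

It remains to prove (2).
Let $\pi:\mathbb P(\mathcal E)\to S$ be the projection and let $L$ be the tautological divisor class.
Choose $a,c\in\mathbb Z_{>0}$ such that $L+a\pi^*A_0$ is ample and the class $cH-A_0$ is effective.
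The class $L-\pi^*H$ is effective by \eqref{eq:sections}. Thus
$$
(ac+1)L=(L+a\pi^*A_0)+a\pi^*(cH-A_0)+ac(L-\pi^*H)
$$
is big.
Computing the diminished base locus with the ample class $L+a\pi^*A_0$, we get
$$
\mathbf B_-(L)=\bigcup_{\alpha\in\mathbb Z_{>0}}\mathbf B(\alpha L+\pi^*A_0).
$$
Since $r_\nu/m_\nu\to0$, Step~4 shows that this set is disjoint from $\pi^{-1}(p_0)$.
By Step~5, its image under $\pi$ contains $C_k\cap S^\circ$ for every $k$.
So $\pi(\mathbf B_-(L))$ is a Zariski dense proper subset of $S$.
As $\pi$ is proper, $\mathbf B_-(L)$ is not closed.
\qed

\end{document}
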